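\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Preservers with forbidden blocks: a short proof]
{A short proof of the classification of\\ positivity preservers with forbidden blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Schoenberg, Rudin and Herz describe the functions that preserve
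positive semidefiniteness in every dimension when applied to all entries of a
matrix. Vishwakarma [\textit{Trans.\ Amer.\ Math.\ Soc.} 2023] determined what
happens when one function acts on prescribed principal blocks and another acts
on the remaining entries.

We give a short proof of his classification, for complex discs and real
intervals at once. It consists of an average, a linear relation between two
rows or columns, and the Cauchy--Schwarz inequality. No determinants, Schur
complements, eigenvalue estimates or matrix extensions are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $\Pn_n$ be the cone of positive semidefinite $n\times n$ complex matrices,
and let $\Pn_n(I)$ consist of its members with entries in $I$. Throughout,
$0<\rho\leq\infty$, and $I$ is one of
\[
D(0,\rho)=\{z\in\C:|z|<\rho\},\qquad (-\rho,\rho),\qquad [0,\rho),\qquad (0,\rho).
\]
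We set $\F=\C$ for the disc and $\F=\R$ for the intervals. For $f:I\to\F$ and
$A=(a_{ij})\in I^{n\times n}$, write $f[A]:=(f(a_{ij}))$. The theory of such
maps rests on two classical results.

\begin{theorem}[Schur \cite{Schur}]\label{Tschur}
If $A,B\in\Pn_n$, then $A\circ B:=(a_{ij}b_{ij})\in\Pn_n$.
\end{theorem}

Let $\HH(I)$ be the set of functions given on $I$ by a convergent series
$\sum_{m,k\geq0}c_{m,k}z^m\overline z^k$ with all $c_{m,k}\geq0$, where
$0^0:=1$. On an interval these are the power series with nonnegative
coefficients.

\begin{theorem}[Schoenberg, Rudin, Herz, Vasudeva]\label{Tclassical}
A function $f:I\to\F$ satisfies $f[A]\in\Pn_n$ for all $n\geq1$ and all
$A\in\Pn_n(I)$ if and only if $f\in\HH(I)$.
\end{theorem}

See \cite{Herz,FMP} for discs, \cite{Schoenberg,Rudin} for symmetric intervals,
\cite{Vasudeva,GKR} for the other two domains, and \cite{Khare} for an account
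of the whole subject.

Guillot and Rajaratnam \cite{GR} solved the variant in which $f$ leaves the
diagonal untouched. Vishwakarma \cite{V} then allowed $f$ to be forbidden from
arbitrary principal blocks, on which a second function $g$ acts. His
classification has three parts, according as the blocks are singletons, are
larger but disjoint, or overlap. We reprove all three, as Theorems~\ref{TA},
\ref{TB} and~\ref{TC} below. The proofs differ from those in \cite{V} as
follows.

\begin{itemize}
\item[1.] For singletons, \cite{V} distinguishes whether $f$ acts on boundedly
or unboundedly many diagonal entries. It reduces each case to an extreme one by
extending matrices, with a separate extension lemma for $(0,\rho)$, and then
applies Weyl's inequality. We take one average, for which the positions and the
number of the singletons do not matter.

\item[2.] For larger blocks, \cite{V} relates $f$ to $g$ through three separate
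determinant computations. Two are for Schur complements, and one of these needs
a preliminary study of the zeros of $f$. We read off the relation from two
rows, or two columns, of one matrix.

\item[3.] For disjoint blocks one finds $f=cg$. The range of $c$ is obtained in
\cite{V} from an eigenvalue argument for singletons. This is transferred to
partitions either by an induction due to Khare, or by a Schur product and an
inspection of principal minors. We get necessity and sufficiency, in all
subcases, from the single identity \eqref{Eform}.
\end{itemize}

Several ingredients are borrowed. Testing on $\one_m\otimes A$ is an idea of
\cite{GR}, also used in \cite{V}. The test matrix \eqref{Etest}, the
factorization \eqref{Efactor} and the easy converses in Theorems~\ref{TA}
and~\ref{TC} are in \cite{V}. Lemma~\ref{Lrows} is a form of the textbook row
and column inclusion property \cite[Section~7.1]{HJ}, and the control that
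rank-one diagonal blocks exert on the rest of a matrix was exploited for
entrywise maps in \cite{BGKP}.

The only results that we quote are Theorems~\ref{Tschur} and~\ref{Tclassical},
both of which are also quoted in \cite{V}. The second serves only to translate
``$f[-]$ preserves positivity'' into ``$f\in\HH(I)$'', and it is not used for
Theorem~\ref{TB}.

Section~\ref{Smain} fixes the notation and states the classification.
Sections~\ref{SA}, \ref{SB} and~\ref{SC} prove its three parts in turn.

\section{Main results}\label{Smain}

We write $[n]:=\{1,\dots,n\}$, and $\one_n$ for the $n\times n$ matrix of ones.
The standard basis vectors are $e_1,e_2,\dots$. An inequality between complex
numbers includes the assertion that they are real.

\begin{defn}
For each $n\geq1$ let $T_n$ be a possibly empty family of nonempty subsets of
$[n]$, called \emph{blocks}. When $n$ is understood, write $i\sim j$ if some
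block of $T_n$ contains both $i$ and $j$; here $i=j$ is allowed. For
$g,f:I\to\F$ and $A\in I^{n\times n}$, put
\[
\bigl((g,f)_{T_n}[A]\bigr)_{ij}:=
\begin{cases}
g(a_{ij}) & \text{if } i\sim j,\\
f(a_{ij}) & \text{if } i\not\sim j.
\end{cases}
\]
We call $(g,f)$ a \emph{preserver} for $(T_n)_{n\geq1}$ if
$(g,f)_{T_n}[A]\in\Pn_n$ for all $n\geq1$ and all $A\in\Pn_n(I)$. We call $T_n$
a \emph{subpartition} if its blocks are pairwise disjoint.
\end{defn}

\begin{remark}\label{Rconv}
The operation depends on $T_n$ only through $\sim$. If $\sim$ is transitive,
then it is an equivalence relation on the union of the blocks, and replacing
$T_n$ by the set of equivalence classes does not change the operation.
\emph{We always make this replacement.} It leaves subpartitions as they are,
and it ensures that $T_n$ is a subpartition exactly when $\sim$ is transitive.
This convention is used tacitly in \cite{V}; see Remark~\ref{Rneeded}.
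\end{remark}

The first part of the classification concerns blocks of size one.

\begin{mtheorem}[Vishwakarma \cite{V}]\label{TA}
Suppose that all blocks of all $T_n$ are singletons, and that
$T_N\neq\emptyset$ for some $N\geq2$. For $g,f:I\to\F$, the following are
equivalent:
\begin{itemize}
\item[1.] $(g,f)$ is a preserver for $(T_n)_{n\geq1}$.
\item[2.] $f\in\HH(I)$, and $g(x)\geq f(x)$ for all $x\in I\cap[0,\infty)$.
\end{itemize}
\end{mtheorem}

In the second part the blocks may be larger, and $g$ is a monomial.

\begin{mtheorem}[Vishwakarma \cite{V}]\label{TB}
Suppose that every $T_n$ is a subpartition, and that some $T_N$ has a block $V$
with $2\leq|V|\leq N-1$. Put $K:=\sup_{n\geq1}|T_n|$ and
\[
\gamma:=
\begin{cases}
-1/(K-1) & \text{if every $T_n$ is a partition of $[n]$ and $K<\infty$},\\
0 & \text{otherwise}.
\end{cases}
\]
Let $g(z)=\alpha z^m\overline z^k$, with $\alpha\geq0$ and integers $m,k\geq0$.
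For $f:I\to\F$, the following are equivalent:
\begin{itemize}
\item[1.] $(g,f)$ is a preserver for $(T_n)_{n\geq1}$.
\item[2.] $f=cg$ on $I$ for some $c\in[\gamma,1]$.
\end{itemize}
\end{mtheorem}

In the first case of the definition of $\gamma$ we have $K\geq|T_N|\geq2$, so
the formula makes sense. The third part treats overlapping blocks, with $g$
arbitrary again.

\begin{mtheorem}[Vishwakarma \cite{V}]\label{TC}
Suppose that some $T_N$ is not a subpartition. For $g,f:I\to\F$, the following
are equivalent:
\begin{itemize}
\item[1.] $(g,f)$ is a preserver for $(T_n)_{n\geq1}$.
\item[2.] $g=f\in\HH(I)$.
\end{itemize}
\end{mtheorem}

Taking $g=\Id$ gives the answer when the entries in the blocks are left alone.

\begin{mcor}[Vishwakarma \cite{V}]\label{CD}
Suppose that $T_n\neq\{[n]\}$ for all $n\geq2$. The functions $f:I\to\F$ for
which $(\Id,f)$ is a preserver are exactly those listed in Table~\ref{Tab}.
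\end{mcor}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{0.47\textwidth}|p{0.36\textwidth}|}
\hline
 & The sequence $(T_n)_{n\geq1}$ & The functions $f$\\
\hline\hline
a. & $T_n=\emptyset$ for all $n\geq2$ & $f\in\HH(I)$\\
\hline
b. & All blocks are singletons, and\newline $T_N\neq\emptyset$ for some $N\geq2$
   & $f\in\HH(I)$ with\newline $f(x)\leq x$ on $I\cap[0,\infty)$\\
\hline
c. & All $T_n$ are subpartitions, and\newline some block is not a singleton
   & $f(z)=cz$ with $c\in[\gamma,1]$\\
\hline
d. & Some $T_N$ is not a subpartition & $f(z)=z$\\
\hline
\end{tabular}
\medskip
\caption{The preservers of the form $(\Id,f)$.}\label{Tab}
\end{table}

Indeed, rows b, c and d are Theorems~\ref{TA}, \ref{TB} and~\ref{TC}. Row a is
Theorem~\ref{Tclassical}, in which the size $n=1$ is redundant because $f(x)$
is a diagonal entry of $f[x\one_2]$.

\section{Proof of Theorem~\ref{TA}}\label{SA}

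Among $m^2$ copies of a matrix arranged in a square, only $m$ meet the
diagonal. Averaging over the copies therefore removes $g$ in the limit.

\begin{proof}[Proof of Theorem~\ref{TA}]
$(1)\implies(2)$: Fix $A\in\Pn_n(I)$. For $m\geq1$, let $S$ be the $mn\times n$
matrix made of $m$ stacked identity matrices. Then $SAS^*=\one_m\otimes A$ is
an $m\times m$ array of copies of $A$, and it lies in $\Pn_{mn}(I)$. Its image
$M$ under $(g,f)_{T_{mn}}[-]$ is an array of copies of $f[A]$, except that a
diagonal matrix $D_p$ is added to the $p$th copy on the diagonal. The $i$th
diagonal entry of $D_p$ is $0$ or $g(a_{ii})-f(a_{ii})$. Now
\[
f[A]+\frac{D_1+\dots+D_m}{m^2}=\frac{1}{m^2}\,S^*MS\in\Pn_n.
\]
The second term on the left is $O(1/m)$. As $\Pn_n$ is closed, $f[A]\in\Pn_n$.
Hence $f\in\HH(I)$ by Theorem~\ref{Tclassical}.

Next choose $N\geq2$, a block $\{i\}\in T_N$, and $j\in[N]\setminus\{i\}$. For
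$x\in I\cap[0,\infty)$, the quadratic form of $(g,f)_{T_N}[x\one_N]$ at
$e_i-e_j$ equals $2(g(x)-f(x))$ if $\{j\}\in T_N$, and $g(x)-f(x)$ otherwise.
So $g(x)\geq f(x)$.

\medskip\noindent
$(2)\implies(1)$: For $A\in\Pn_n(I)$, the matrix $(g,f)_{T_n}[A]$ is the sum of
$f[A]\in\Pn_n$ and a diagonal matrix with nonnegative entries.
\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{SB}

This section and the next use one standard fact and one test matrix.

\begin{lemma}\label{Lrows}
Let $M\in\Pn_N$ and $J\subseteq[N]$. If a linear combination of the rows of $M$
indexed by $J$ vanishes in the coordinates in $J$, then it is zero. The same
holds for columns.
\end{lemma}

\begin{proof}
Write the combination as $v^*M$, or as $Mv$ for columns, with $v$ supported on
$J$. The hypothesis gives $v^*Mv=0$. Writing $M=B^*B$, we get $Bv=0$, and so
$Mv=0$ and $v^*M=0$.
\end{proof}

For $z\in I$ and $r\in(0,\rho)$ with $|z|\leq r$, let
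$u:=(z,r,\dots,r)^T\in\C^N$ and
\begin{equation}\label{Etest}
A(z,r):=\frac1r\,uu^*=
\begin{pmatrix}
|z|^2/r & z & \cdots & z\\
\overline z & r & \cdots & r\\
\vdots & \vdots & & \vdots\\
\overline z & r & \cdots & r
\end{pmatrix}.
\end{equation}
For each of the four domains, every $z\in I$ admits such an $r$, and
$A(z,r)\in\Pn_N(I)$. Since $\Pn_N(I)$ is invariant under simultaneous
permutations of rows and columns, we may relabel $[N]$ before applying this
test.

\begin{proof}[Proof of Theorem~\ref{TB}]
Write $g=\alpha h$, where $h(z):=z^m\overline z^k$ is multiplicative on $\C$
and positive on $(0,\infty)$.

\medskip\noindent
\emph{Step 1: if $(g,f)$ is a preserver, then $f=\beta h$ for a constant
$\beta$.} Relabel $[N]$ so that $1,2\in V$ and $3\notin V$. The first two rows
of $(g,f)_{T_N}[A(z,r)]$ are
\[
\begin{pmatrix}
\alpha h(|z|^2/r) & \alpha h(z) & f(z) & \cdots\\
\alpha h(\overline z) & \alpha h(r) & f(r) & \cdots
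\end{pmatrix}.
\]
By multiplicativity, $h(r)\cdot(\text{row }1)-h(z)\cdot(\text{row }2)$ vanishes
in the first two coordinates. By Lemma~\ref{Lrows} it vanishes in the third, so
\[
f(z)=\frac{f(r)}{h(r)}\,h(z)
\qquad\text{whenever } z\in I,\ r\in(0,\rho),\ |z|\leq r.
\]
Taking $z\in(0,r]$ shows that $\beta:=f(r)/h(r)$ does not depend on $r$. Thus
$f=\beta h$ on $I$.

\medskip\noindent
\emph{Step 2: for $\beta\in\F$, the pair $(\alpha h,\beta h)$ is a preserver if
and only if $\gamma\alpha\leq\beta\leq\alpha$.} Let $C_n$ be the $n\times n$
matrix whose $(i,j)$ entry is $\alpha$ if $i\sim j$ and $\beta$ otherwise. Then
\begin{equation}\label{Efactor}
(\alpha h,\beta h)_{T_n}[A]=h[A]\circ C_n.
\end{equation}
For $A\in\Pn_n(I)$ we have $\overline A=A^T\in\Pn_n$, so $h[A]\in\Pn_n$ by
Theorem~\ref{Tschur}. By the same theorem, the pair is a preserver if
$C_n\in\Pn_n$ for all $n$. The converse follows on taking $A=r\one_n$ with
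$0<r<\rho$. It remains to decide when all $C_n$ are positive semidefinite.

For $v\in\C^n$ put $s:=\sum_{i=1}^n v_i$ and $s_U:=\sum_{i\in U}v_i$. Because
the blocks are disjoint,
\begin{equation}\label{Eform}
v^*C_nv=\beta\,|s|^2+(\alpha-\beta)\sum_{U\in T_n}|s_U|^2.
\end{equation}
For $n=N$ and $v=e_1-e_3$, labelled as in Step 1, we have $s=0$ and $s_V=1$.
So $\beta\leq\alpha$ is necessary. Assume this, and fix $n$.
\begin{itemize}
\item Suppose that some index lies in no block of $T_n$. Then $\beta$ is a
diagonal entry of $C_n$, so $\beta\geq0$ is necessary for $C_n\in\Pn_n$. By
\eqref{Eform} it is also sufficient.

\item Suppose that $T_n$ partitions $[n]$ into $q$ blocks. Then
$s=\sum_U s_U$, and \eqref{Eform} with the Cauchy--Schwarz inequality gives
\[
v^*C_nv\geq\Bigl(\beta+\frac{\alpha-\beta}{q}\Bigr)|s|^2,
\]
with equality when all $s_U=1$. So $C_n\in\Pn_n$ if and only if
$\alpha+(q-1)\beta\geq0$.
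\end{itemize}
Taken over all $n$, these conditions say exactly that $\beta\geq\gamma\alpha$.
This completes Step 2.

\medskip
Finally, $\gamma\alpha\leq\beta\leq\alpha$ holds if and only if $\beta=c\alpha$
for some $c\in[\gamma,1]$, also when $\alpha=0$. So the two steps prove both
implications.
\end{proof}

\begin{remark}
Step 1 uses only the size $N$, and Step 2 treats each size separately. The
proof therefore also gives the fixed-dimensional result in
\cite[Section~4]{V}. Namely, let $T_N$ partition $[N]$ into $q$ blocks, where
$2\leq q\leq N-1$, and let $g$ be as above. Then $(g,f)_{T_N}[-]$ maps
$\Pn_N(I)$ into $\Pn_N$ if and only if $f=cg$ with $-1/(q-1)\leq c\leq1$.
\end{remark}

\section{Proof of Theorem~\ref{TC}}\label{SC}

We keep the test matrix \eqref{Etest}, and now compare two columns.

\begin{proof}[Proof of Theorem~\ref{TC}]
$(1)\implies(2)$: By Remark~\ref{Rconv} there are $i,j,l\in[N]$ with $i\sim j$,
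$j\sim l$ and $i\not\sim l$. These conditions force $j\neq i,l$, and also
$i\neq l$ because $i\sim i$. Relabel the three indices as $1,2,3$. The leading
$3\times3$ submatrix of $(g,f)_{T_N}[A(z,r)]$ then has the form
\[
\begin{pmatrix}
\ast & g(z) & f(z)\\
\ast & g(r) & g(r)\\
\ast & g(r) & g(r)
\end{pmatrix}.
\]
Columns $2$ and $3$ agree in coordinates $2$ and $3$. By Lemma~\ref{Lrows} they
are equal, so $g(z)=f(z)$ for every $z\in I$. Hence $(g,f)_{T_n}[-]=f[-]$ for
all $n$, and $f\in\HH(I)$ by Theorem~\ref{Tclassical}.

\medskip\noindent
$(2)\implies(1)$: Again $(g,f)_{T_n}[-]=f[-]$, and Theorem~\ref{Tclassical}
applies.
\end{proof}

\begin{remark}\label{Rneeded}
Theorem~\ref{TC} needs the convention of Remark~\ref{Rconv}, even if the blocks
are pairwise incomparable, as is assumed in \cite{V}. For example, take
$T_n=\emptyset$ for $n\leq3$ and $T_n=\{\{1,2\},\{1,3\},\{2,3\}\}$ for
$n\geq4$. These blocks overlap, but they cover the same entries as the single
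block $\{1,2,3\}$, so $(\Id,0)$ is a preserver. The proof in
\cite[Section~5]{V} relies on the convention when it passes to a submatrix with
pattern $\{\{1,2\},\{2,3\}\}$.

No valid case of the theorem is lost in this way. If $\sim$ is transitive for
every $n$, then $(\Id,0)_{T_n}[A]$ is, up to a permutation, a direct sum of
principal submatrices of $A$ and a zero matrix. So $(\Id,0)$ is a preserver
with $g\neq f$. The equivalence in Theorem~\ref{TC} thus holds precisely for
the sequences for which we have proved it.
\end{remark}

\end{document}
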